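# Adiabatic steady states in the partition free approach with Anderson localized leads

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum dot is attached to two disordered half-infinite chains, and the connected system starts in equilibrium. A bias of fixed size is then raised with adiabatic parameter $\eta$. The instantaneous Hamiltonians have dense point spectrum. We prove that the density matrix converges strongly as $\eta\searrow0$, in mean square over the disorder and the bias reached, and we compute the limit. It is a function of the biased Hamiltonian, fixed by an adiabatic invariant built from the density of states divided by the Lyapunov exponent $\gamma$. At energy $E$, each lead takes on the new distribution up to a sharp front at distance $\log(1/\eta)/2\gamma(E)$ from the dot. A charge of order $\log(1/\eta)$ therefore passes between the two insulators, and we find its exact coefficient. The results hold at every disorder strength.

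## 1. Introduction

### 1.1 Generalities

There are two standard ways to put a bias across a sample attached to leads. In the partitioned procedure the leads are first brought to different potentials, and the contact is closed afterwards. In the partition free procedure of Cini [5] the connected system starts in equilibrium, and the bias is raised later. Caroli *et al.* [4] noted in 1971 that the two orders need not give the same state.

Cornean, Duclos and Purice [6] computed the adiabatic limit of the partition free state for clean leads. They assume that the biased Hamiltonians have a fixed finite number $N$ of isolated eigenvalues, and they leave the case $N=\infty$ open. Later papers [7, 8] allow an eigenvalue to reach the continuum. All these works rely on absolutely continuous spectrum in the reservoirs.

We treat disordered leads, for which the eigenvalues are dense. Neither scattering theory nor a spectral gap is then available. The closest earlier results are the following.

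- Avron, Howland and Simon [2] proved adiabatic theorems for dense point spectrum when resonances are ineffective, as they are for rank one perturbations. A bias has infinite rank.
- De Roeck, Elgart and Fraas [11] controlled the response of a disordered system to a potential step of height $\beta$ in the joint limit $\eta=\exp(-\beta^{-p})$, $\beta\to0$. They also proved that eigenvectors hybridize on all scales in one dimension. The limit $\eta\searrow0$ at fixed bias lies outside their regime.
- Khemani, Nandkishore and Sondhi [16] predicted, from Landau–Zener heuristics and numerics, that a slow local perturbation moves charge over distances of order $\log(1/\eta)$. Similar heuristics appear in [12].

We determine the limit at fixed bias. The eigenvalues of the two leads slide past each other and form a grid of avoided crossings, of the kind studied in [10]. A particle changes leads at a crossing whose gap is much larger than $\sqrt\eta$, and ignores a crossing whose gap is much smaller. About $\log(1/\eta)$ levels take part, and each particle changes leads about $\log(1/\eta)$ times. A law of large numbers for this motion gives the adiabatic invariant.

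That argument controls most of the particles involved. The state near the dot, however, is carried by only a few of them. A separate flux argument shows that these few are typical.

### 1.2 The model

On $\mathcal H=\ell^2(\mathbb Z)$ let
$$(H\psi)(x)=\psi(x+1)+\psi(x-1)+\omega_x\psi(x).$$
The site $0$ is the sample, and $\Pi_\pm$ project onto the leads $\{\pm x\ge1\}$. The $\omega_x$ are independent, with density $r_-$ for $x<0$, $r_0$ for $x=0$ and $r_+$ for $x>0$. Each density vanishes outside an interval $[w_1,w_2]$, and is bounded above and below by positive constants on it. Put $\Sigma=[w_1-2,w_2+2]$.

The bias and the biased Hamiltonians are
$$V=v_-\Pi_-+v_+\Pi_+,\qquad K(\kappa)=H+\kappa V,\quad 0\le\kappa\le1,$$
where $v_-<0<v_+$ and $v_+-v_-<|\Sigma|$. For each $\kappa$, almost surely $K(\kappa)$ has dense point spectrum [9], contained in the interval $\Sigma_\kappa=(\Sigma+\kappa v_-)\cup(\Sigma+\kappa v_+)$.

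Let $n_\pm$ and $\gamma_\pm$ be the density of states and the Lyapunov exponent of the Anderson model on $\mathbb Z$ with single-site density $r_\pm$. The function $n_\pm$ is bounded, vanishes off $\Sigma$, and is positive almost everywhere on $\Sigma$ [1, 13]. The function $\gamma_\pm$ is continuous and positive [3]. Define
$$m_\pm=\frac{n_\pm}{\gamma_\pm},\qquad M_\pm(E)=\int_{-\infty}^Em_\pm(E')\,dE',$$
$$\Lambda_\kappa(E)=M_-(E-\kappa v_-)+M_+(E-\kappa v_+).\tag{1.1}$$
The function $\Lambda_\kappa$ is strictly increasing on $\Sigma_\kappa$, and its range does not depend on $\kappa$. Hence
$$\Phi_\kappa=\Lambda_0^{-1}\circ\Lambda_\kappa:\Sigma_\kappa\to\Sigma$$
is a homeomorphism.

### 1.3 The state and the Liouville equation

Let $\rho_{eq}$ be the Fermi–Dirac function with chemical potential $\mu$ at any temperature. At zero temperature, $\rho_{eq}=1_{(-\infty,\mu]}$.

Let $\chi\in C^2((-\infty,0])$ be positive and integrable, with $\chi'>0$ and $\chi(0)=1$. As in [6], the state is the solution of
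$$i\partial_t\rho=[K(\chi(\eta t)),\rho],\qquad \lim_{t\to-\infty}\|\rho(t)-\rho_{eq}(H)\|=0 .$$
We write $\rho_\eta(\kappa)$ for this solution at the moment when $\chi(\eta t)=\kappa$. In the variable $\kappa$ the propagator solves
$$i\eta\,s(\kappa)\,\partial_\kappa U(\kappa,\kappa')=K(\kappa)U(\kappa,\kappa'),\qquad s=\chi'\circ\chi^{-1}>0 .$$

### 1.4 The main result

Throughout, $\ell=\frac12\log(1/\eta)$.

**Theorem 1.1.** *Let $\rho_{ad}(\kappa)=\rho_{eq}\big(\Phi_\kappa(K(\kappa))\big)$.*

*(i) For every $\psi\in\mathcal H$,*
$$\lim_{\eta\searrow0}\int_0^1\mathbb E\,\big\|\big(\rho_\eta(\kappa)-\rho_{ad}(\kappa)\big)\psi\big\|^2\,d\kappa=0 .\tag{1.2}$$

*(ii) For every $\kappa\in(0,1]$ and $h\in C_c([0,\infty))$, in $L^1(\mathbb P)$,*
$$\begin{aligned}\lim_{\eta\searrow0}\ &\frac1\ell\sum_{x\ge1}h\Big(\frac x\ell\Big)\big\langle\delta_{\pm x},\big(\rho_\eta(\kappa)-\rho_{eq}(H)\big)\delta_{\pm x}\big\rangle\\&=\int n_\pm(E)\Big[\rho_{eq}\big(\Phi_\kappa(E+\kappa v_\pm)\big)-\rho_{eq}(E)\Big]\int_0^{1/\gamma_\pm(E)}h(u)\,du\,dE .\end{aligned}\tag{1.3}$$

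**Remark 1.2.** Unlike the limit found in [6], $\rho_{ad}(\kappa)$ is a function of $K(\kappa)$. It does not depend on $\chi$. At zero temperature, with $\mu$ in the interior of $\Sigma$, it is the Fermi projection of $K(\kappa)$ at the common Fermi level $\mu_\kappa$ determined by
$$M_-(\mu_\kappa-\kappa v_-)+M_+(\mu_\kappa-\kappa v_+)=M_-(\mu)+M_+(\mu).$$

**Remark 1.3.** Take $h=1$ on $[0,1/\min_\Sigma\gamma_+]$. At zero temperature, (1.3) says that the right lead gains the charge
$$\tfrac12\log(1/\eta)\,\big[M_+(\mu_\kappa-\kappa v_+)-M_+(\mu)+o(1)\big].$$
If $m_\pm$ are continuous at $\mu$, the bracket is $-\kappa(v_+-v_-)\,m_-m_+/(m_-+m_+)$ to first order in $\kappa$. So the leads behave as two capacitors in series, with capacitances $\ell\,n_\pm(\mu)/\gamma_\pm(\mu)$.

**Remark 1.4.** In this model the partitioned procedure with sudden contact is not equivalent to the adiabatic partition free one.

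First, $\mathbb E\sup_t|e^{-itK(\kappa)}(x,y)|$ decays exponentially in $|x-y|$ [9]. Hence $\mathbb E\sup_t\|[\Pi_+,e^{-itK(\kappa)}]\|_1<\infty$, and only a bounded charge ever crosses the contact.

Second, take zero temperature and $\mu$ in the interior of $\Sigma$. The partitioned initial projection does not commute with $K(\kappa)$, so the Cesàro limit of its evolution is not a projection. But $\rho_{ad}(\kappa)$ is one.

**Remark 1.5.** Statement (ii) holds at each fixed $\kappa$, whereas (i) is averaged over $\kappa$. For $\chi(t)=e^t$ this is an average over the size of the final bias. We do not prove (i) at a prescribed $\kappa$, and we obtain no rate of convergence.

### 1.5 A useful form of the Hamiltonian

The restrictions $H_\pm$ of $H$ to the leads have simple pure point spectrum almost surely. We call their eigenvalues $E_k$ *levels*, and index them by $k\in\mathcal K_-\cup\mathcal K_+$. For $k\in\mathcal K_\pm$, let $\psi_k$ be the real normalized eigenvector, and put
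$$a_k=\psi_k(\pm1)\ne0,\qquad v_k=v_\pm,\qquad E_k(\kappa)=E_k+\kappa v_k .$$
Then
$$K(\kappa)\psi_k=E_k(\kappa)\psi_k+a_k\delta_0,\qquad K(\kappa)\delta_0=\omega_0\delta_0+\sum_ka_k\psi_k .\tag{1.4}$$
The *mark* of a level is $\alpha_k=-\ell^{-1}\log|a_k|\ge0$. Thus $\alpha_k<1$ means $|a_k|>\sqrt\eta$.

The remote past is easy to remove. If $\rho_{eq}$ is smooth, the $\kappa$-derivative of $U(\kappa,\kappa')^*\rho_{eq}(K(\kappa))U(\kappa,\kappa')$ is bounded uniformly in $\eta$. Therefore
$$\big\|\rho_\eta(\kappa)-U(\kappa,\kappa_0)\rho_{eq}(K(\kappa_0))U(\kappa,\kappa_0)^*\big\|\le C\kappa_0 .\tag{1.5}$$

## 2. A road map of the proof

We state six propositions and deduce Theorem 1.1 from them. Their proofs fill Sections 3–8. From now on $\kappa_0\in(0,1)$ is fixed, and all values of $\kappa$ lie in $[\kappa_0,1]$.

### 2.1 The levels of the leads

Consider the point processes $\Xi_\pm(E)=\sum_{k\in\mathcal K_\pm}\delta_{(\ell(E_k-E),\,\alpha_k)}$ on $\mathbb R\times[0,\infty)$.

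**Proposition 2.1.**

*(a) For $g\in C_c(\mathbb R\times[0,\infty))$,*
$$\ell^{-1}\sum_{k\in\mathcal K_\pm}g(E_k,\alpha_k)\to\iint g\,m_\pm\,dE\,d\alpha\quad\text{in }L^1(\mathbb P).$$
*For $h\in C_c([0,\infty))$,*
$$\mathbb E\,\Big\|h(|x|/\ell)\Pi_\pm-\sum_{k\in\mathcal K_\pm}h\big(\alpha_k/\gamma_\pm(E_k)\big)|\psi_k\rangle\langle\psi_k|\Big\|_1=o(\ell).$$

*(b) $\mathbb E\sum_k|a_k|^{1/2}<\infty$. With probability tending to one, at most $\ell^2$ levels have $\alpha_k\le4$, and any two of these in the same lead are at least $\ell^{-3}$ apart.*

*(c) Every sequence $\eta\to0$ has a subsequence along which, for $E_\pm$ outside a null set, $\Xi_\pm(E_\pm)$ converge in law to independent Poisson processes with intensities $m_\pm(E_\pm)\,d\varepsilon\,d\alpha$. The same limit holds under every probability measure that is absolutely continuous with respect to $\mathbb P$.*

*(d) For each $R$, the counts $N_\pm(E)=\Xi_\pm(E)([-R,R]\times[0,4])$ are uniformly integrable with respect to $\mathbb P\otimes dE$ as $\eta\to0$.*

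It suffices to prove each of our limits along a subsequence as in (c), and we do so.

Let $\hat K(\kappa)$ be obtained from (1.4) by setting $a_k=0$ whenever $\alpha_k>4$, and let $\hat U$ be its propagator. By (b), almost surely
$$\|K-\hat K\|=O(\eta^{3/2}),\qquad\|U-\hat U\|=O(\eta^{1/2}).\tag{2.1}$$
The finite dimensional space $\hat{\mathcal H}$ spanned by $\delta_0$ and the $\psi_k$ with $\alpha_k\le4$ is invariant under $\hat K$ and $\hat U$.

Call a level *active* if $\alpha_k\le1+\ell^{-1/2}$. Let $P$ project onto the span of $\delta_0$ and the active $\psi_k$. Then $P\to1$ strongly, and $\ell^{-1}\operatorname{Tr}P$ converges in $L^1(\mathbb P)$. Let $U^\circ$ be the propagator with all $a_k$ set to zero.

**Proposition 2.2.** *In probability, $\sup_{\kappa,\kappa'}\|(U-U^\circ)(\kappa,\kappa')(1-P)\|\to0$. In particular, $\sup_{\kappa,\kappa'}\|[U(\kappa,\kappa'),P]\|\to0$ in probability.*

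### 2.2 The exchange dynamics

Fix a base point $(\kappa,E)$ with $\kappa<1$, and put
$$S_\pm=\sum_{k\in\mathcal K_\pm}\frac{a_k^2}{(E_k(\kappa)-E)^2},\qquad S=S_-+S_+,\qquad D=\omega_0-E-\sum_k\frac{a_k^2}{E_k(\kappa)-E}.$$
We have $S^{1/4}\le\sum_k|a_k|^{1/2}|E_k(\kappa)-E|^{-1/2}$, which is locally integrable in $E$. So for almost every $E$ these series converge almost surely.

If $D=0$, then $E$ is an eigenvalue of $K(\kappa)$. Its eigenvector and slope are
$$\varphi=\frac1{\sqrt{1+S}}\Big(\delta_0-\sum_k\frac{a_k\psi_k}{E_k(\kappa)-E}\Big),\qquad p=\langle\varphi,V\varphi\rangle=\frac{v_-S_-+v_+S_+}{1+S}\in(v_-,v_+).\tag{2.2}$$

Write the bias as $\kappa+t/\ell$ and the energy as $E+\varepsilon/\ell$. Each level with $\alpha_k\le4$ becomes a line
$$\varepsilon=\varepsilon_k+v_kt,\qquad\varepsilon_k=\ell(E_k(\kappa)-E).$$
If $D=0$, we add the *contact line* $\varepsilon=pt$, with index $*$, mark $\alpha_*=0$, slope $v_*=p$ and vector $\psi_*=\varphi$.

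Put one particle on each line at $t=0$. When two lines cross, their particles exchange lines if the sum of the marks is less than $1$. Otherwise they go straight on. Let $\pi_t(k)$ be the line occupied at time $t$ by the particle that started on line $k$.

A locally finite system of lines is *generic* if:

- the lines are distinct, no three meet, and no two meet at $t=0$;
- no lead line has mark $0$, $1$ or $4$;
- no two marks add up to $1$.

**Proposition 2.3.** *Let $\eta\to0$ along a sequence, with $\omega$ allowed to depend on $\eta$. Assume the following.*

1. *$S_\pm$ have finite positive limits. Either $D=0$ for all $\eta$, or $D$ has a nonzero limit.*
2. *$\sum_{\alpha_k>4}a_k^2\le\eta^2$. For every $R$, the levels with $|\varepsilon_k|\le R$ or $\alpha_k>4$ contribute $o(1)$ to $S$.*
3. *The system of lines converges locally to a generic one.*

*Label the lines so that each one converges, and let $\pi_t$ refer to the limit system. Then for every $k$, and every $t\ge0$ that is not a crossing time,*
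$$\inf_{\vartheta\in\mathbb R}\big\|\hat U(\kappa+t/\ell,\kappa)\psi_k-e^{i\vartheta}\psi_{\pi_t(k)}\big\|\to0 .$$

For a fixed $\omega$ with $S<\infty$, condition 2 follows from Proposition 2.1(b) and dominated convergence. By Proposition 2.1(c), the lead lines converge in law to a Poisson system that is independent of $(S_\pm,D)$. This limit is almost surely generic. Skorokhod's representation theorem [14] lets us couple the samples for different $\eta$ so that conditions 1–3 hold almost surely for all small $\eta$. We always apply Proposition 2.3 in this way.

At the base point we abbreviate $m_\pm=m_\pm(E-\kappa v_\pm)$, and set
$$m=m_-+m_+=\partial_E\Lambda,\qquad m\bar p=v_-m_-+v_+m_+=-\partial_\kappa\Lambda .\tag{2.3}$$

**Proposition 2.4.** *Consider the Poisson system with $m>0$, either without a contact line or with a contact line of slope $p\in(v_-,v_+)\setminus\{\bar p\}$. Almost surely, the path of every particle that starts on a line with mark less than $1$ satisfies $\varepsilon(t)/t\to\bar p$ as $t\to\pm\infty$.*

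### 2.3 The adiabatic invariant and the contact

By (2.3), the function $\Lambda$ is constant along curves of slope $\bar p$. For a continuous function $F$, put
$$Y(\kappa)=F\big(\Lambda_\kappa(K(\kappa))\big),\qquad\mathcal D(\kappa)=U(\kappa,\kappa_0)^*Y(\kappa)U(\kappa,\kappa_0)-Y(\kappa_0).$$

**Proposition 2.5.** *For every $\kappa$, $\ \mathbb E\|\mathcal D(\kappa)P\|_1=o(\ell)$.*

This leaves room for $o(\ell)$ exceptional particles. The next result shows that they cannot occupy the neighbourhood of the dot.

**Proposition 2.6.** *Let $Q_0$ be any $\eta$-dependent random operator with $0\le Q_0\le P$ and $\mathbb E\operatorname{Tr}Q_0=o(\ell)$. Put $Q(\kappa)=\hat U(\kappa,\kappa_0)Q_0\hat U(\kappa,\kappa_0)^*$. Then, for every $\psi\in\mathcal H$,*
$$\int_{\kappa_0}^1\mathbb E\,\langle\psi,Q(\kappa)\psi\rangle\,d\kappa\to0 .$$

### 2.4 Proof of Theorem 1.1

Assume first that $\rho_{eq}$ is smooth, with values in $[0,1]$. Take $F=\rho_{eq}\circ\Lambda_{\kappa_0}^{-1}$, so that $Y(\kappa_0)=\rho_{eq}(K(\kappa_0))$ and $\|\mathcal D\|\le1$. Write $U=U(\kappa,\kappa_0)$. Since $|\Lambda_{\kappa_0}^{-1}-\Lambda_0^{-1}|\le\kappa_0\|V\|$, formula (1.5) gives
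$$\big\|\rho_{ad}(\kappa)-\rho_\eta(\kappa)-U\mathcal D(\kappa)U^*\big\|\le C\kappa_0 .\tag{2.4}$$

*Part (i).* Fix $\kappa_1$ and let $Q_0=P\mathcal D(\kappa_1)^2P$. By Proposition 2.5, this operator satisfies the assumptions of Proposition 2.6. Using also (2.1), Proposition 2.2 and $P\psi\to\psi$, we get
$$\int_{\kappa_0}^1\mathbb E\,\|\mathcal D(\kappa_1)U(\kappa,\kappa_0)^*\psi\|^2\,d\kappa\to0 .$$

The function $F\circ\Lambda$ is a uniform limit of smooth functions of $(\kappa,E)$. Hence $\mathcal D(\kappa)$ is norm continuous in $\kappa$, uniformly in $\eta$ and $\omega$. Covering $[\kappa_0,1]$ by short intervals, we may therefore replace $\mathcal D(\kappa_1)$ by $\mathcal D(\kappa)$ in the last display. Now use (2.4) and let $\kappa_0\to0$.

*Part (ii).* By Proposition 2.1(a), it is enough to compute the diagonal elements in the basis $\psi_k$. For continuous $g$, (1.4) gives $\langle\psi_k,g(K(\kappa))\psi_k\rangle=g(E_k(\kappa))+o(1)$, uniformly as $a_k\to0$. Only $O(\delta\ell)$ levels have $\alpha_k\le\delta$, so the strongly coupled levels are negligible.

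For the active levels, (2.4) and Propositions 2.2 and 2.5 give
$$\langle\psi_k,\rho_\eta(\kappa)\psi_k\rangle=\rho_{eq}\big(\Phi_\kappa(E_k(\kappa))\big)+O(\kappa_0),$$
up to errors whose sum is $o(\ell)$ in mean. For the other levels, (1.5) and Proposition 2.2 give
$$\langle\psi_k,\rho_\eta(\kappa)\psi_k\rangle=\rho_{eq}(E_k)+O(\kappa_0)+o(1).$$
Sum with Proposition 2.1(a), substitute $\alpha=\gamma_\pm(E)u$, and let $\kappa_0\to0$. This gives the limit of each of the two terms on the left of (1.3), and proves (1.3).

*Zero temperature.* Choose smooth functions $f_1\le\rho_{eq}\le f_2$ with values in $[0,1]$ that differ only near $\mu$. The corresponding solutions satisfy $\rho^{(1)}\le\rho_\eta\le\rho^{(2)}$. This gives (ii), since we may assume $h\ge0$. It also gives
$$\|(\rho_\eta-\rho^{(1)})\psi\|^2\le\langle\psi,(\rho^{(2)}-\rho^{(1)})\psi\rangle .$$
A fixed energy is almost surely not an eigenvalue of $K(\kappa)$. So the averaged limit of the right side tends to zero as $f_1$ and $f_2$ approach $\rho_{eq}$, and (i) follows. ∎

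## 3. Statistics of the levels

We prove Proposition 2.1. We treat the right lead and drop the index $+$. The following known facts are used.

- **Localization** [19, 1]. For the restriction of the Anderson model to any finite or infinite interval,
$$\mathbb E\sum_k|\psi_k(x)||\psi_k(y)|\le Ce^{-c|x-y|}.\tag{3.1}$$
- **Spectral averaging** [22, 1]. If the random function $g\ge0$ does not depend on $\omega_x$, and $\nu_x$ is the spectral measure of $\delta_x$, then
$$\mathbb E\int g\,d\nu_x\le C\,\mathbb E\int g(E)\,dE.\tag{3.2}$$
- **Minami's estimate** [20]. The restriction to $L$ sites has two eigenvalues in an interval $I$ with probability at most $C(L|I|)^2$.
- **Furstenberg's theorem** [3]. Let $u_x(E)$ solve the eigenvalue equation with $u_0=0$ and $u_1=1$, and put $\mathcal N_x=(u_x^2+u_{x-1}^2)^{1/2}$. For each $E$, almost surely $x^{-1}\log\mathcal N_x(E)\to\gamma(E)$.
- **Poisson statistics** (Killip and Nakano [17]). For the model on $\mathbb Z$ and almost every $E$, the random measure
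$$\xi=\sum_{k,x}|\psi_k(x)|^2\,\delta_{(\ell(E_k-E),\,x/\ell)}$$
converges in law to the Poisson process with intensity $n(E)\,d\varepsilon\,du$.

A limit close to part (c) was obtained by Klopp [18] for resonance widths.

### 3.1 Proof of (b)

If $|a_k|\ge e^{-\tau}$, then $|\psi_k(x)|\le e^\tau|\psi_k(1)||\psi_k(x)|$. Hence (3.1) gives
$$\mathbb E\,\#\{k:|a_k|\ge e^{-\tau}\}\le\sum_x\min(1,Ce^{\tau-cx})\le C(1+\tau).$$
This proves the moment bound and the bound on the number of levels. In the same way, for every $A$ there is an $A'$ such that
$$\mathbb E\sum_{\alpha_k\le A}\ \sum_{x\ge A'\ell}|\psi_k(x)|\le Ce^{-\ell}.\tag{3.3}$$

Take $A=4$. With probability tending to one, the restrictions of these $\psi_k$ to $[1,A'\ell]$ are almost orthonormal quasi-modes with exponentially small errors. Two levels closer than $\ell^{-3}$ would then give two eigenvalues of that box at distance less than $2\ell^{-3}$. By Minami's estimate this has probability $O(\ell^3\cdot\ell^{-4})$.

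### 3.2 Marks and positions

We claim that for all $A',\delta>0$,
$$\frac1\ell\,\mathbb E\sum_{x\le A'\ell}\sum_k|\psi_k(x)|^2\,1\big\{|\alpha_k-\gamma(E_k)x/\ell|>\delta\big\}\to0 .\tag{3.4}$$

Indeed, $\psi_k(x)=a_ku_x(E_k)$, so
$$|\psi_k(x)|\le|a_k|\,\mathcal N_x(E_k)\le1 .$$
The function $\mathcal N_x$ does not depend on $\omega_x$. By (3.2) and Furstenberg's theorem, the expected weight $\sum_k|\psi_k(x)|^2$ of the levels with $|\log\mathcal N_x(E_k)-\gamma(E_k)x|>\delta'x$ tends to zero as $x\to\infty$.

Next, $|\psi_k(x)|=\sum_y|\psi_k(x)||\psi_k(y)|^2$, so (3.1) gives $\mathbb E\sum_k|\psi_k(x)|\le C$. The levels with $|\psi_k(x)|\le e^{-\delta'\ell}$ therefore have expected weight at most $Ce^{-\delta'\ell}$.

All the remaining levels satisfy $|\alpha_k-\gamma(E_k)x/\ell|\le\delta'(1+A')$. This proves (3.4).

### 3.3 Proof of (a), (c) and (d)

Insert $1=\sum_x|\psi_k(x)|^2$ into the sum in (a). By (3.3) and (3.4), we may replace $\alpha_k$ by $\gamma(E_k)x/\ell$. The ergodic theorem then gives the limit
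$$\iint g(E,\gamma(E)u)\,n(E)\,dE\,du=\iint g\,m\,dE\,d\alpha .$$
The same two estimates show that the operator in the second part of (a) has expected squared Hilbert–Schmidt norm $o(\ell)$. Its expected rank is $O(\ell)$, so its expected trace norm is $o(\ell)$.

For (c), compare the measures $\xi$ for the intervals $\mathbb Z$, $(0,\infty)$ and $(L,\infty)$, with $L$ fixed. Test them against $\operatorname{Im}(\varepsilon-z)^{-1}h(u)$, where $\operatorname{Im}z>0$ and $h\in C_c((0,\infty))$. The results differ by exponentially small amounts in mean, by the resolvent identity and (3.1). By (3.2), approximation extends the asymptotic equality to all test functions in $C_c(\mathbb R\times[0,\infty))$.

So the measure $\xi$ of the lead has the Poisson limit, and it is asymptotically independent of $\omega_1,\dots,\omega_L$. As $L$ is arbitrary, the limit persists under absolutely continuous changes of measure. This also holds jointly for the two independent leads.

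Now test $\Xi(E)$, and the image of $\xi$ under $(\varepsilon,u)\mapsto(\varepsilon,\gamma(E)u)$, against a fixed function in $C_c$. By (3.3), (3.4) and the continuity of $\gamma$, the difference tends to zero in $L^1(\mathbb P\otimes dE)$. Along a subsequence it tends to zero in $L^1(\mathbb P)$ for almost every $E$ and for a countable dense family of test functions. This proves (c).

Finally, $N(E)\ge0$ converges in law by (c). By (a),
$$\mathbb E\int N(E)\,dE=\frac{2R}\ell\,\mathbb E\,\#\{k:\alpha_k\le4\}\to8R\int m\,dE,$$
which is the mean of the limit. This implies (d). ∎

## 4. Decoupling of the inactive levels

We prove Proposition 2.2. By (2.1) we may use $\hat U$. We work on the event in Proposition 2.1(b).

Fix a level $k$ with $1+\ell^{-1/2}<\alpha_k\le4$, say in the left lead. Split $\hat{\mathcal H}\ominus\mathbb C\psi_k$ into the span $\mathcal L$ of the other left levels, and the span $\mathcal M$ of $\delta_0$ and the right levels. Put
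$$b=\sum_{\psi_j\in\mathcal L}\frac{a_j\psi_j}{E_j-E_k},\qquad\|b\|\le\ell^3 .$$
On $\mathcal M$, consider the Schur complement
$$B(\kappa)=\big(\hat K(\kappa)-E_k(\kappa)\big)_{\mathcal M}-\Big(\sum_{\psi_j\in\mathcal L}\frac{a_j^2}{E_j-E_k}\Big)|\delta_0\rangle\langle\delta_0| .$$

Its derivative is $V-v_-\ge|v_-|$, so every eigenvalue of $B(\kappa)$ increases at rate at least $|v_-|$. Hence there is a set $\mathcal Z$ of at most $\ell^2+1$ points such that
$$w(\kappa)=(B(\kappa)-i\sqrt\eta)^{-1}\delta_0$$
satisfies
$$\|w\|\le\frac C{\operatorname{dist}(\kappa,\mathcal Z)+\sqrt\eta},\qquad\|w'\|\le\frac C{(\operatorname{dist}(\kappa,\mathcal Z)+\sqrt\eta)^2}.$$
For $u=w-\langle\delta_0,w\rangle b$, this gives
$$\int\big(\|w\|+\|u\|\big)\,d\kappa\le\ell^C,\qquad\sup\|u\|+\int\|u'\|\,d\kappa\le\ell^C\eta^{-1/2}.$$

Set $\Psi=\psi_k-a_ku$. A direct computation from (1.4) gives
$$\big(\hat K(\kappa)-E_k(\kappa)\big)\Psi=-i\sqrt\eta\,a_kw-a_k^2\langle\delta_0,w\rangle\psi_k .$$
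Duhamel's formula now yields
$$\|(\hat U-U^\circ)\psi_k\|\le\ell^C\big(|a_k|\eta^{-1/2}+a_k^2\eta^{-1}\big)\le2\ell^Ce^{-\sqrt\ell}.$$

For a right level the argument is the same, with $V-v_+\le-v_+$. There are at most $\ell^2$ levels to consider, and $\hat U=U^\circ$ on those with $\alpha_k>4$. This proves the first assertion.

The second follows because $U^\circ$ commutes with $P$ and $U(\kappa,\kappa')^*=U(\kappa',\kappa)$. ∎

## 5. Passage through the crossings

We prove Proposition 2.3. On $\hat{\mathcal H}$, put
$$A(t)=\ell\big(\hat K(\kappa+t/\ell)-E\big),\qquad0\le t\le T.$$
Then $A'=V$. Up to a phase, the evolution is $i\hbar\,\partial_t\psi=A\psi$, where $\hbar(t)=\eta\ell^2s(\kappa+t/\ell)$. Note that $\hbar=e^{-2\ell+o(\ell)}$ and $|\hbar'|\le C\hbar$.

### 5.1 The spectrum away from the crossings

Choose $R$ so that the path considered stays in $|\varepsilon|<R-1$. Choose $R_1\ge2(R+\|V\|T)$ so that no limiting line has $|\varepsilon_k|=R_1$. Let $W$ be the set of lead lines with $|\varepsilon_k|\le R_1$. For small $\eta$ this is a fixed finite set, and $|a_k|\le e^{-\delta\ell}$ on it for some $\delta\in(0,1)$.

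Put $x_k=\varepsilon_k+v_kt-\varepsilon$. By (1.4), the eigenvalues of $A(t)$ in $[-R,R]$ are the solutions $\varepsilon$ of
$$\Big(\prod_{k\in W}x_k\Big)\Big(D_0(\varepsilon,t)-\sum_{k\in W}\frac{\ell a_k^2}{x_k}\Big)=0,\tag{5.1}$$
where
$$D_0=\omega_0-E-\frac\varepsilon\ell-\sum_{k\notin W,\ \alpha_k\le4}\frac{\ell a_k^2}{x_k}.$$

In the last sum, $|x_k|\ge|\varepsilon_k|/2$ and $x_k/\varepsilon_k=1+O(1/|\varepsilon_k|)$. Condition 2 therefore gives, uniformly on the rectangle $|\varepsilon|\le R$, $0\le t\le T$,
$$\ell\,\partial_\varepsilon D_0=-(1+S)+o(1),\qquad\ell\,\partial_tD_0=v_-S_-+v_+S_++o(1).$$
By the Cauchy–Schwarz inequality, $D_0(0,0)=D+O(e^{-\delta\ell})$.

If $D\ne0$, then $D_0$ stays away from zero. If $D=0$, then
$$\ell D_0=(1+S)(pt-\varepsilon)+o(1)\quad\text{in }C^1 .\tag{5.2}$$

Setting $a_k=0$ for $k\in W$ changes $A(t)$ by $O(\ell e^{-\delta\ell})$ in norm. The eigenvalues of the modified operator in $[-R,R]$ are the lines in $W$ and the zeros of $D_0$. There is such a zero only if $D=0$. It then equals $pt+o(1)$, and its eigenvector is $\varphi+o(1)$ by (2.2) and the estimates above.

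Consequently, for every $g\in C_c((-R,R))$,
$$g(A(t))=\sum_kg(\varepsilon_k+v_kt)\,|\psi_k\rangle\langle\psi_k|+o(1)\tag{5.3}$$
in trace norm, uniformly in $t$. The sum includes the contact line when it is present. Also, $\langle\psi_i,V\psi_j\rangle=v_i\delta_{ij}+o(1)$ for any two lines.

### 5.2 The gap at a crossing

Consider a small fixed neighbourhood of a crossing of lines $i$ and $j$. By (5.3) it contains exactly two eigenvalues, at a fixed positive distance from all others. Let $D_1$ be the second factor in (5.1), with the terms of these two lines omitted.

If both are lead lines, then $c/\ell\le|D_1|\le C$ and $|\nabla D_1|\le C$. With $b_k=\ell a_k^2/D_1$, equation (5.1) becomes
$$(x_i-b_i)(x_j-b_j)=b_ib_j .$$
Here $b_i,b_j$ and their gradients are exponentially small. If $j=*$, the equation is $x_i\cdot\ell D_1=\ell^2a_i^2$, and $D_1$ obeys (5.2).

In both cases, the implicit function theorem brings the equation to the form
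$$\big(X_i(t)-\varepsilon\big)\big(X_j(t)-\varepsilon\big)=G(\varepsilon,t),\qquad\ell^{-C}g_0^2\le G\le\ell^Cg_0^2,\qquad g_0=e^{-(\alpha_i+\alpha_j)\ell}.$$
The functions $X_i,X_j$ are $C^1$-close to the two lines.

One solution lies above both $X_i$ and $X_j$, and one lies below both. Let $t_0$ be the time at which $X_i=X_j$. The gap $\Delta(t)$ between the two solutions then satisfies
$$c\,|t-t_0|+\ell^{-C}g_0\ \le\ \Delta(t)\ \le\ C|t-t_0|+\ell^Cg_0 .\tag{5.4}$$

### 5.3 The evolution

We use the standard first order adiabatic estimate [21]. Let $\lambda(t)$ be a simple eigenvalue of $A(t)$, at distance at least $\Delta(t)\le1$ from the rest of the spectrum. Let $\phi(t)$ be its real normalized eigenvector, and $\mathcal R(t)$ the reduced resolvent. The vector
$$\exp\Big(-i\int^t\lambda/\hbar\Big)\big(\phi+i\hbar\,\mathcal R\phi'\big)$$
solves the equation up to a residual of norm $\hbar\|(\hbar\mathcal R\phi')'\|$. Since $\phi'=-\mathcal RV\phi$, the evolution follows $\phi(t)$, up to a phase, with error at most
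$$C\max\hbar\cdot\Big(\max\Delta^{-2}+\int\Delta^{-3}\,dt\Big).\tag{5.5}$$
Away from the crossings this tends to zero. There are two cases at a crossing.

*The limit of $\alpha_i+\alpha_j$ is less than $1$.* By (5.4), the error (5.5) is at most $\ell^C\hbar\,g_0^{-2}$, which tends to zero. The state follows the continuous eigenvalue branch, so it passes from one line to the other.

*The limit of $\alpha_i+\alpha_j$ exceeds $1+\delta'$, where $0<\delta'<1/2$.* Put $w=e^{-(1-\delta'/2)\ell}$. On $|t-t_0|\ge w$ the error (5.5) is $O(\hbar w^{-2})$, which tends to zero.

For $|t-t_0|\le w$, let $\mathcal P(t)$ be the spectral projection of the two eigenvalues. It satisfies $\|\mathcal P'\|\le C$. Let $f_i$ be the unit eigenvector of $\mathcal P(t_0)V\mathcal P(t_0)$ in $\operatorname{Ran}\mathcal P(t_0)$ that is close to $\psi_i$. Its eigenvalue is $\tilde v_i=v_i+o(1)$. Let $\lambda_0$ be either eigenvalue of the pair at $t_0$. Then
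$$\begin{aligned}\big(A(t)-\lambda_0-\tilde v_i(t-t_0)\big)\mathcal P(t)f_i&=\mathcal P(t)\big[(A(t_0)-\lambda_0)f_i+(t-t_0)(V-\tilde v_i)f_i\big]\\&=O(\ell^Cg_0+w^2).\end{aligned}$$
By Duhamel's formula, the evolution follows $\mathcal P(t)f_i$ across this interval with error
$$O\big(w+w(\ell^Cg_0+w^2)/\hbar\big)\to0 .$$

At $t=t_0\pm w$ the quasi-mode error is $o(w)$, while the gap is at least $cw$. So $\mathcal P(t)f_i$ is within $o(1)$ of an eigenvector, whose eigenvalue is $\lambda_0\pm v_iw+o(w)$. The same holds for $j$. The order of these two eigenvalues is thus the order of the lines $i$ and $j$, on both sides of the crossing. Hence the state stays on its line.

A path meets finitely many crossings up to time $T$. Composing these steps proves the proposition. ∎

## 6. The law of large numbers

We prove Proposition 2.4. Lines with mark greater than $1$ play no role. The map $(\varepsilon,t)\mapsto(-\varepsilon,-t)$ preserves the law of the system, so it suffices to consider $t\to+\infty$.

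Along any path, $\varepsilon-v_-t$ is nondecreasing and $\varepsilon-v_+t$ is nonincreasing. A path therefore meets the lines of each lead in order, and never returns to one it has left or crossed. The lines ahead of it always form a fresh Poisson system.

*Without a contact line.* The pair (lead, mark) is a Markov jump process on $\{-,+\}\times(0,1)$. It jumps from $(\pm,\alpha)$ to $(\mp,\alpha')$ with rate density
$$(v_+-v_-)\,m_\mp\,1\{\alpha+\alpha'<1\}\,d\alpha' .$$
The rates are bounded, and the finite measure $m_\pm\,d\alpha$ is reversible.

Suppose $m_-m_+>0$. An invariant function takes equal values at $(-,\alpha)$ and $(+,\alpha')$ for almost all pairs with $\alpha+\alpha'<1$, so it is constant. By the ergodic theorem, the fraction of time spent in the lead $\pm$ tends to $m_\pm/m$, for almost every initial mark. Hence $\varepsilon(t)/t\to\bar p$. If one of $m_\pm$ vanishes, this is trivial. The Mecke formula for Poisson processes turns this into an almost sure statement about all particles.

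*With a contact line.* Say $p<\bar p$, so that $m_+>0$; the other case is symmetric. Put $x(t)=\varepsilon(t)-pt$. Between visits to the contact line, the particle performs the free process just described. It leaves the contact line onto the lead $\pm$ at rate $m_\pm|v_\pm-p|$, with a uniformly distributed mark.

The free process started at $x=0$ in the right lead has $x(t)\to+\infty$. So there is an $L$ such that $\inf_tx(t)>-L$ with positive probability. Also, with positive probability the process makes no jump until $x$ exceeds $L$. By the Markov property, it has positive probability of never returning to $x=0$.

Each visit to the contact line is therefore the last one with a fixed positive probability. There are finitely many visits, each of finite length. After the last one the path is a free trajectory, and $\varepsilon(t)/t\to\bar p$. ∎

## 7. The adiabatic invariant

We prove Proposition 2.5. Let $y(\kappa,E)$ be smooth and compactly supported, and fix $\kappa_1$. Put $\dot Y(\kappa)=\frac d{d\kappa}\,y(\kappa,\hat K(\kappa))$ and
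$$\begin{aligned}\mathcal D_y&=\hat U(\kappa_1,\kappa_0)^*\,y(\kappa_1,\hat K(\kappa_1))\,\hat U(\kappa_1,\kappa_0)-y(\kappa_0,\hat K(\kappa_0))\\&=\int_{\kappa_0}^{\kappa_1}\hat U(\kappa,\kappa_0)^*\,\dot Y(\kappa)\,\hat U(\kappa,\kappa_0)\,d\kappa .\end{aligned}$$

Represent $y$ by its Fourier transform in $E$, and use
$$e^{i\tau\hat K(\kappa)}\psi_k=e^{i\tau E_k(\kappa)}\psi_k+O(|\tau a_k|).$$
This gives $\|\dot Y\|\le C$ and
$$\dot Y(\kappa)\psi_k=(\partial_\kappa y+v_k\partial_Ey)(\kappa,E_k(\kappa))\,\psi_k+O(|a_k|).\tag{7.1}$$

Fix $T>0$ and define
$$\bar Y(\kappa)=\frac1T\int_0^T\hat U(\kappa+t/\ell,\kappa)^*\,\dot Y(\kappa+t/\ell)\,\hat U(\kappa+t/\ell,\kappa)\,dt .$$
Replacing $\dot Y$ by $\bar Y$, and the upper limit by $\kappa_1-T/\ell$, changes $\mathcal D_y$ by $O(T/\ell)$ in norm. We then move $P$ through $\hat U$ by Proposition 2.2, and bound the trace norm by the sum of the norms of the columns:
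$$\frac1\ell\,\mathbb E\|\mathcal D_yP\|_1\le\int_{\kappa_0}^{\kappa_1-T/\ell}\!\!\int\mathbb E\sum_{k\text{ active},\ 0\le\varepsilon_k\le1}\|\bar Y(\kappa)\psi_k\|\;dE\,d\kappa+o(1).$$
Here we used $\int1\{0\le\ell(E_k(\kappa)-E)\le1\}\,dE=1/\ell$.

For almost every base point, $D\ne0$ almost surely, because $\omega_0$ has a density. Proposition 2.3 and (7.1) give
$$\bar Y(\kappa)\psi_k=\Big(\partial_\kappa y+\frac{\varepsilon(T)-\varepsilon(0)}T\,\partial_Ey\Big)(\kappa,E)\,\psi_k+o(1),$$
where $\varepsilon(\cdot)$ is the path of the particle starting on line $k$.

Proposition 2.1(d) allows us to pass to the limit in the integral. The limiting expected number of terms in the sum is $m$. Letting $T\to\infty$ and using Proposition 2.4 and (2.3), we obtain
$$\limsup_{\eta\to0}\frac1\ell\,\mathbb E\|\mathcal D_yP\|_1\le\iint\big|\partial_E\Lambda\,\partial_\kappa y-\partial_\kappa\Lambda\,\partial_Ey\big|\,dE\,d\kappa .\tag{7.2}$$

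Let $F\in C^1$. Then $F\circ\Lambda$ is Lipschitz. Take for $y$ its mollifications, cut off outside a neighbourhood of all the spectra. On the relevant region they converge uniformly, and their gradients converge boundedly almost everywhere to $F'(\Lambda)\nabla\Lambda$. The right side of (7.2) therefore tends to zero.

Together with (2.1), this proves the proposition for $F\in C^1$. Uniform approximation extends it to continuous $F$. ∎

## 8. The state at the contact

We prove Proposition 2.6. The idea is to compute the flux of $Q$ across an eigenvalue curve. The flux is small because $\operatorname{Tr}Q_0$ is small. On the other hand, almost every particle that visits the curve goes on to cross it, always in the same direction. This is a form of the Putnam–Kato positive commutator argument [15].

### 8.1 Eigenvalue curves

Let $\nu$ be the spectral measure of $\delta_0$ for $K(\kappa)$. By (3.2) applied to $\omega_0$, a property of the leads and $(\kappa,E)$ that holds almost everywhere for $\mathbb P\otimes d\kappa\otimes dE$ also holds almost everywhere for $d\mathbb P\,d\kappa\,d\nu(E)$.

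In particular, $S<\infty$ holds $\nu$-almost everywhere, so $\nu$ is pure point [22]. The vector $\delta_0$ is cyclic unless two of the $E_k(\kappa)$ coincide, which happens for only countably many $\kappa$. Hence, for almost every $(\omega,\kappa)$, the operator $K(\kappa)$ has a basis of eigenvectors of the form (2.2). At each of its eigenvalues, $m>0$.

We also have $p\ne\bar p$ at each eigenvalue. Indeed, equality means
$$(v_+-\bar p)S_+=\bar p+(\bar p-v_-)S_- .$$
This is impossible if $\bar p=v_+$. Otherwise it has probability zero at a fixed $(\kappa,E)$. The reason is that $S_+$ is independent of $S_-$, and Schur's formula gives $S_+=c_1/(\omega_1-c_2)^2$ with $c_1>0$ and $c_2$ independent of $\omega_1$.

Fix a real unit vector $\zeta$ and a small radius $\varrho$. Let $\mathcal A$ be the set of $(\omega,\kappa)$ for which $K(\kappa)$ has a real unit eigenvector $\varphi$ within $\varrho$ of $\zeta$. Such a $\varphi$ is unique; call its eigenvalue $\lambda$. For two points $(\omega,\kappa)$ and $(\omega,\kappa')$ of $\mathcal A$,
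$$(\lambda'-\lambda)\langle\varphi,\varphi'\rangle=(\kappa'-\kappa)\langle\varphi,V\varphi'\rangle .\tag{8.1}$$
So the difference quotients of $\lambda$ lie within $C\varrho$ of $\langle\zeta,V\zeta\rangle$.

We use only pairs $(\zeta,\varrho)$ for which this range is a compact subinterval of $(v_-,v_+)$ and $|\zeta(0)|>2\varrho$. By (2.2), countably many such pairs cover all the eigenvectors. Since these form a basis and $0\le Q\le1$, it suffices to prove, for each pair, that
$$\int_{\mathcal A}\langle\varphi,Q(\kappa)\varphi\rangle\,d\mathbb P\,d\kappa\to0 .\tag{8.2}$$

Extend $\lambda$ by McShane's formula to a measurable function $\Gamma(\omega,\kappa)$, defined for all $\kappa$, with the same bounds on its difference quotients. It does not depend on $\eta$.

For fixed $\omega$, the graph of $\kappa\mapsto\varphi$ has at most countably many isolated points. Hence (8.1) gives $\Gamma'=p$ almost everywhere on $\mathcal A$. At almost every point of $\mathcal A$ we therefore have, for $0\le t\le T$,
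$$\ell\big(\Gamma(\kappa+t/\ell)-\Gamma(\kappa)\big)\to pt\ \text{ uniformly},\qquad\Gamma'(\kappa+t/\ell)\to p\ \text{ in }L^1(dt).\tag{8.3}$$

On $\mathcal A$, the number $|\varphi(0)|$ is bounded below. By (3.2), the joint distribution of the leads, $\kappa$ and $E=\Gamma(\kappa)$ on $\mathcal A$ is then absolutely continuous with respect to $\mathbb P\otimes d\kappa\otimes dE$. The value of $\omega_0$ is determined by $D=0$. So Proposition 2.1(c) applies at these base points, and Proposition 2.3 holds there with a contact line.

### 8.2 The flux tends to zero

Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. On $\hat{\mathcal H}$, define
$$\mathbb A=\ell\big(\hat K(\kappa)-\Gamma(\kappa)\big),\qquad Z(\kappa)=\operatorname{Tr}\big(Q\,\theta(\mathbb A)\big),\qquad j(\kappa)=\operatorname{Re}\operatorname{Tr}\big(Q\,\theta'(\mathbb A)(V-\Gamma')\big).$$
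Then $0\le Z\le\operatorname{Tr}Q_0$ and $Z'=\operatorname{Tr}(Q\,\partial_\kappa\theta(\mathbb A))$.

Write $\theta'(x)=\int\beta(\tau)e^{i\tau x}\,d\tau$, where $\beta$ is a Schwartz function. Then
$$\partial_\kappa\theta(\mathbb A)=\ell\int\beta(\tau)\int_0^1e^{iu\tau\mathbb A}(V-\Gamma')e^{i(1-u)\tau\mathbb A}\,du\,d\tau .$$
An integration by parts in $u$ turns this into
$$\partial_\kappa\theta(\mathbb A)=\ell\,\theta'(\mathbb A)(V-\Gamma')+[\hat K,J],$$
with
$$J=-i\ell^2\int\tau\beta(\tau)\int_0^1u\,e^{iu\tau\mathbb A}Ve^{i(1-u)\tau\mathbb A}\,du\,d\tau .$$
We have $\|J\|+\|J'\|\le C\ell^3$ and $\operatorname{Tr}(Q[\hat K,J])=-i\eta s\operatorname{Tr}(Q'J)$. Integrating by parts in $\kappa$, we find that for every $g\in C_c^1((\kappa_0,1))$,
$$\mathbb E\Big|\int g\,j\,d\kappa\Big|\le C_g\,(\ell^{-1}+\eta\ell^2)\,\mathbb E\operatorname{Tr}Q_0\to0 .\tag{8.4}$$

The eigenvalues of $\hat K$ on $\hat{\mathcal H}$ interlace with the levels. Hence, with $R=2$ in the definition of $N_\pm$,
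$$|j|\le C\big(1+N_-(\Gamma-\kappa v_-)+N_+(\Gamma-\kappa v_+)\big).$$
The maps $\kappa\mapsto\Gamma-\kappa v_\pm$ are bi-Lipschitz, uniformly in $\omega$. By Proposition 2.1(d), $j$ is uniformly integrable with respect to $\mathbb P\otimes d\kappa$. With (8.4), this shows that $j\to0$ weakly in $L^1(\mathbb P\otimes d\kappa)$.

Set $j=0$ and $Q=0$ for $\kappa>1$. For each $T$, the average
$$\bar j(\kappa)=\frac1T\int_0^Tj(\kappa+t/\ell)\,dt$$
also tends to zero weakly. These averages are uniformly integrable, uniformly in $T$.

### 8.3 The flux controls the occupation

On $\mathcal A$, put
$$\bar q(\kappa)=\frac1T\int_0^T\langle\varphi(\kappa),Q(\kappa+t/\ell)\varphi(\kappa)\rangle\,dt .$$
Translations act continuously on $1_{\mathcal A}\varphi\in L^2(\mathbb P\otimes d\kappa;\mathcal H)$. So the integral of $\bar q$ over $\mathcal A$ differs from the integral in (8.2) by $o(1)$.

Apply Proposition 2.3 at the base point $(\kappa,\Gamma(\kappa))$, including (8.3) and Proposition 2.2 in the coupling. For the particle that starts on line $i$, define:

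- $q_i=\langle\psi_i,Q(\kappa)\psi_i\rangle\in[0,1]$;
- $x_i(t)=\varepsilon(t)-pt$, its position relative to the contact line;
- $T_i$, the time it spends on the contact line during $[0,T]$.

Since $Q_0\le P$, Proposition 2.2 gives $q_i=o(1)$ when the limiting mark exceeds $1$. The sums below run over the other particles.

Use (5.3), (8.3) and Proposition 2.3. The contact line contributes nothing to $j$, because $\theta'$ vanishes near $0$. We obtain
$$T\bar q=\sum_iq_iT_i+o(1),\qquad T\bar j=\sum_iq_i\big[\theta(x_i(T))-\theta(x_i(0))\big]+o(1).$$

Let $\sigma$ be the sign of $\bar p-p$, and put $b_i=\sigma[\theta(x_i(T))-\theta(x_i(0))]\le1$. For every $L>0$, it follows that
$$\bar q-L\sigma\bar j\le\mathcal E_1+\mathcal E_2+o(1),\tag{8.5}$$
where
$$\mathcal E_1=\frac1T\sum_{T_i>L}T_i\le1,\qquad\mathcal E_2=\frac1T\sum_{b_i<1}\big(T_i+L|b_i|\big).$$
These two errors depend only on the limiting Poisson system. Its law is invariant under translations along the contact line.

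By this invariance, $\mathbb E\,\mathcal E_1$ is at most the probability that the particle on the contact line at time $0$ spends a total time greater than $L$ there. By Proposition 2.4 this tends to zero as $L\to\infty$, uniformly in $T$.

For the second error, we have
$$T_i+L|b_i|\le C_L\int_0^T1\{0\le x_i(t)\le2\}\,dt .$$
Invariance then gives
$$\mathbb E\,\mathcal E_2\le\frac{C_L}T\int_0^T\mathbb E\,\#\Big\{i:\ 0\le x_i(0)\le2,\ \ \sigma\big[\theta(x_i(T-t))-\theta(x_i(-t))\big]<1\Big\}\,dt .$$
By Proposition 2.4, $\sigma x_i(t)\to\pm\infty$ as $t\to\pm\infty$. So the integrand, which is bounded by $2m+1$, tends to zero as $\min(t,T-t)\to\infty$. Hence $\mathbb E\,\mathcal E_2\to0$ as $T\to\infty$, for each fixed $L$.

Now integrate (8.5) over $\mathcal A$. The bounded function $\sigma1_{\mathcal A}$ does not depend on $\eta$, so the integral of $L\sigma\bar j$ tends to zero. For fixed $L$, the left side of (8.5) is uniformly integrable, uniformly in $T$. The set where $\mathcal E_2$ exceeds a given positive number therefore contributes a negligible amount as $T\to\infty$.

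Let $\eta\to0$, then $T\to\infty$, and then $L\to\infty$. This proves (8.2), and with it Proposition 2.6. ∎
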